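\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,theorem}
\theorembodyfont{\rmfamily}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\qed}{\hfill{\bf q.e.d.}\medskip}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\ep}{\epsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\osc}{\operatorname{osc}}

\title{Delaunay triangulations and the sharp\\ approximation of metric uniformization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In \cite{Le} Leibon connects two ways of making a surface uniform. The
discrete way starts from the angles at which the circumscribing disks of a
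Delaunay triangulation cross, and maximizes a hyperbolic volume to find a
hyperbolic surface displaying the same angles. The continuous way finds the
metric of constant curvature in a conformal class. His main theorem says that,
for negatively curved metrics, the volume averaged over denser and denser
random triangulations tends, once normalized, to a functional maximized by the
metric of constant curvature. This relates the two objective functions but not
their maxima, and he asks \cite[Question 5.3]{Le} how far the discrete uniform
surface is from the continuous one.

The aim of this paper is to answer that question with sharp bounds. If the
disks have radius at most $\ep$, then the two surfaces, the positions of all
the vertices and the shapes of all the triangles agree to order $\ep^2$, and
the sizes of the triangles agree to relative order $\ep^2\log(1/\ep)$. This
holds for each Delaunay triangulation and not just on average, in every genus,
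and whatever the sign of the curvature. We assume nothing about the angles of
the triangles, the valences, or the spacing of the vertices.

Section \ref{sec:2} states the results and compares them with earlier work.
Section \ref{sec:3} reduces them to a linear estimate. That estimate is proved
in the mean in section \ref{sec:4}, and then for every triangle, by means of a
maximum principle for circular arcs, in section \ref{sec:5}. In section
\ref{sec:6} an example shows that the rates, including the logarithm, are
attained. Section \ref{sec:7} lists some questions.

\section{The Approximation Theorem}\label{sec:2}

Let $M$ be a closed connected oriented surface with a smooth metric $g$. Fix a
conformally equivalent metric $h$ of constant curvature $\kappa\in\{-1,0,1\}$.

\begin{defn}
A geodesic triangulation of $(M,g)$ is an {\it $\ep$-fine Delaunay
triangulation} if each triangle is inscribed in a geodesic disk of radius at
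most $\ep$ which has no vertex in its interior.
\end{defn}

We use two facts from \cite[Lemmas 2.2 and 2.7]{Le}, valid for some
$\delta_0>0$. First, three points lie on at most one geodesic circle of radius
less than $\delta_0$. Second, if a finite set meets every open ball of radius
$\ep\le\delta_0$ and has no four points on such a circle, then it is the vertex
set of an $\ep$-fine Delaunay triangulation.

The data to be uniformized are Leibon's informal angles.

\begin{defn}
Let $e=pq$ be the common edge of the geodesic triangles $t=pqo$ and $t'=qpo'$,
both listed counterclockwise. The {\it informal angle} of $e$ is
\[ \psi^e=\tfrac12(\angle p+\angle q-\angle o-\angle o'), \]
where the angles are those of the quadrilateral $t\cup t'$.
\end{defn}

The $\psi^e$ at a vertex add up to $2\pi$. In constant curvature $\psi^e$ is
the exterior intersection angle of the circumcircles of $t$ and $t'$.

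Below, $|e|$, $r_t$ and $A_t$ are the edge lengths, circumradii and areas of
$T$ when its vertices are joined by $h$-geodesics and measured with $h$.

\begin{thm}[The Approximation Theorem]\label{main}
There are $\ep_0>0$ and $C$, depending only on $g$ and $h$, with the following
property. Let $T$ be an $\ep$-fine Delaunay triangulation of $(M,g)$, with
$\ep\le\ep_0$. Then $M$ carries a metric $h'$ of constant curvature $\kappa$
and an $h'$-geodesic triangulation $T'$, isotopic to $T$, whose informal
angles are exactly those of $T$ in the metric $g$. Writing $p'$, $|e|'$ and
$r_t'$ for its vertices, edge lengths and circumradii, we have
\begin{enumerate}
\item[(1)] $\|h'-h\|_{C^2}\le C\sum_tA_tr_t^2$, and this quantity and all the
distances $d_h(p,p')$ are at most $C\ep^2$;
\item[(2)] $\left|\log(|e|'/r_t')-\log(|e|/r_t)\right|\le C\ep^2$ for every
side $e$ of every triangle $t$;
\item[(3)] $\left|\log(|e|'/|e|)\right|\le C\ep^2\log(1/\ep)$ for every edge.
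\end{enumerate}
\end{thm}

In particular the Teichm\"uller distance from $g$ to $h'$ is $O(\ep^2)$.

When all $\psi^e>0$, a constant curvature pattern with these angles is unique.
Uniqueness is up to isometry if $\kappa=-1$ \cite{Le2,BS}, up to similarity if
$\kappa=0$ \cite{Ri1,BS}, and up to a M\"obius transformation if $\kappa=1$
\cite{Ri2}. So $(h',T')$ is then {\it the} discrete uniformization of $T$. For
$\kappa=-1$ it is the maximum of Leibon's volume. In variable curvature nothing
guarantees $\psi^e>0$ at a nearly cocircular quadruple. Theorem \ref{main}
covers such triangulations too, although we claim no uniqueness for them.

\begin{cor}[The Random Approximation Theorem]\label{random}
Let the vertices be a Poisson process of density $\lambda$ on $(M,g)$. For each
$j$, with probability $1-O(\lambda^{-j})$, the errors in (1) and (2) are
$O(\lambda^{-1}\log\lambda)$ and the error in (3) is
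$O(\lambda^{-1}\log^2\lambda)$. Conditioned on the triangulation being
$\ep_0$-fine, the expected value of $\|h'-h\|_{C^2}$ is $O(\lambda^{-1})$.
\end{cor}

\begin{thm}[The Sharpness Theorem]\label{sharp}
There are a metric $g$ on the torus, a constant $c>0$, and $\ep$-fine Delaunay
triangulations with $\ep\to0$ and all $\psi^e>0$, such that the Teichm\"uller
distance from $g$ to $h'$ and the largest error in (2) are at least $c\ep^2$,
and the largest error in (3) is at least $c\ep^2\log(1/\ep)$.
\end{thm}

\begin{remark}
We know of no earlier convergence theorem for Leibon's procedure. Convergence
of disk packings to conformal maps begins with Rodin and Sullivan \cite{RS};
see \cite{HS} for the fine estimates in the hexagonal case. For patterns with
prescribed intersection angles, B\"ucking \cite{Bu1,Bu2} approximates conformal
maps of plane domains. Her error bounds in \cite{Bu1} start from disks of equal
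radius with uniformly bounded angles. They have order $(\log(1/\ep))^{-1/2}$,
and order $\ep$ for quasicrystallic patterns.

On closed Riemannian surfaces the closest results concern a different
discretization, vertex scaling. Wu and Zhu \cite{WZ} obtain an $O(\ep)$ error
in the conformal factor in positive genus, assuming that the angles are bounded
below and that the Delaunay inequalities are uniformly strict. Regular
triangulations of the sphere are treated in \cite{LWZ}. Lin and Liu \cite{LL}
prove convergence, without a rate, for equilateral polygonal disks. Poisson
triangulations satisfy none of these hypotheses. Ivrii and Markovi\'c \cite{IM}
prove convergence in probability, without a rate, for the tangency packing of a
random Delaunay triangulation. For discrete harmonic functions, convergence
with no condition on shapes is proved in \cite{GJN}, and a polynomial rate in
\cite{Pe}.
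\end{remark}

\section{Reduction to a Linear Estimate}\label{sec:3}

Throughout, $\ep$ is small and no constant depends on the triangulation.

We compute in {\it M\"obius charts}, the conformal charts in which the circles
of a constant curvature metric are round. There we replace each geodesic
triangle by the straight triangle with the same vertices. Let $\alpha_{e,t}$ be
its angle opposite $e$, and $d_t$ the length of its longest side. Then
$|e|=2r_t\sin\alpha_{e,t}$, and $4r_tA_t$ is the product of the sides. Lengths,
circumradii and areas change by bounded factors between the surface and the
charts we use, so we keep the same letters for them.

The next lemma is the circumradius estimate for linear interpolation; compare
\cite{Sy,KT}.

\begin{lemma}\label{interp}
Let $t$ be a Euclidean triangle. A vector whose components along the three
sides are at most $a$ has length at most $Car_t/d_t$. If $IF$ is the affine
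interpolant of $F\in C^2(t)$, then $|\nabla(F-IF)|\le Cr_t\sup|\nabla^2F|$.
\end{lemma}

\pf The largest angle has sine $d_t/2r_t$, which gives the first claim. The
derivative of $F-IF$ in the direction of a side vanishes somewhere on that
side. So it is at most $d_t\sup|\nabla^2F|$ throughout $t$. \qed

\begin{defn}
A {\it correction of size $K$} is a family of numbers $\sigma_{e,t}$, one for
each side of each triangle, with
\[ \sum_{e\subset t}\sigma_{e,t}=0,\qquad |\sigma_{e,t}|\le K|e|d_t. \]
A triangulation is {\it $K$-nearly Delaunay} if
$\psi^e\ge\sigma_{e,t}+\sigma_{e,t'}$ for all $e$, for some such $\sigma$.
Given a function $s$ on the edges, and $e=pq$, $t=pqo$ as above, put
\[ \delta s_{e,t}=s_{oq}-s_{op},\qquad
(Ds)_e=-\delta s_{e,t}-\delta s_{e,t'}. \]
We say $s$ has {\it size $K$} if $|s_e|\le K|e|^2$ and $\delta s$ has size $K$.
\end{defn}

If each edge $e$ of a straight triangulation is turned through the angle $s_e$,
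then $\alpha$ changes by $\delta s$ and $\psi^e=\pi-\alpha_{e,t}-\alpha_{e,t'}$
changes by $(Ds)_e$.

\begin{lemma}[The Comparison Lemma]\label{compare}
Let $T$ be an $\ep$-fine Delaunay triangulation of $(M,g)$. Joining its
vertices by $h$-geodesics gives a $C$-nearly Delaunay triangulation whose
circumradii are comparable to those in $g$. Moreover
\[ \psi(g)=\psi(h)+Ds \]
for some $s$ of size $C$. In a M\"obius chart, $\psi(h)$ equals the informal
angle of the straight triangles.
\end{lemma}

\pf Let $\Gamma$ be the $g$-circumcircle of $t$, and $r$ its radius. Choose a
M\"obius chart at its center in which $g=e^{2\phi}|dz|^2$ with
$\phi(0)=\nabla\phi(0)=0$. The Christoffel symbols vanish at $0$, so $\Gamma$
has a parametrization
\begin{equation}\label{round}
r\left(e^{i\theta}+O(r^2)\right),\quad\mbox{with the error bounded in }C^3.
\end{equation}
Comparing first and second divided differences, any three points of $\Gamma$
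have Euclidean circumradius comparable to $r$. Also $\Gamma$ is convex for $g$,
$h$ and $|dz|^2$, so the three versions of $t$ have the same orientation.

Let $\varrho(p,q)$ be the angle at $p$ from the segment $pq$ to the
$g$-geodesic $pq$. The $g$-angle of $pqo$ at $p$ exceeds the straight one by
$\varrho(p,o)-\varrho(p,q)$. Hence the straight angles at a vertex add up to
$2\pi$. Adding around a quadrilateral,
\[ \psi(g)=\psi(\mbox{straight})+Ds,\qquad
s_{pq}=\tfrac12\left(\varrho(p,q)+\varrho(q,p)\right). \]
The same computation applies to $h$ in place of $g$. Its geodesics are circular
arcs, for which $s=0$. So $\psi(h)=\psi(\mbox{straight})$, and $s$ does not
depend on the chart. The $h$-triangles are positively oriented and close up at
each vertex. They therefore define a local homeomorphism homotopic to the
identity, and so triangulate $M$.

Write $p,q=z\mp\ell\tau/2$ with $|\tau|=1$. Then $\varrho$ is smooth in
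$(z,\ell,\tau)$, also across $\ell=0$, where it vanishes. Its even part in
$\ell$ is $s$. So $s=O(|p-q|^2)$, and the gradient of $s$ in $(p,q)$ is
$O(|p-q|)$. Thus $s$ has size $C$.

It remains to find $\sigma$. The counterclockwise arc of $\Gamma$ from $p$ to
$q$ meets the segment $pq$ at two angles. Call them $\beta_{pq}+f_{pq}$ at $p$
and $\beta_{pq}-f_{pq}$ at $q$. At the vertex $o$,
\[ \alpha_{pq}+(\beta_{qo}-f_{qo})+(\beta_{op}+f_{op})=\pi. \]
So the three $\beta$'s add up to $\pi$, and
$\sigma_{pq,t}:=\beta_{pq}-\alpha_{pq}=f_{op}-f_{qo}$. The function $f$ is
M\"obius invariant, smooth and symmetric on $\Gamma\times\Gamma$. It vanishes
on the diagonal, and it vanishes identically for a round circle. By
(\ref{round}) it is $O(r^2)$ in $C^2$ as a function of the two parameters
$\theta$. Hence its derivative in arc length is $O(|p-q|)$, and $\sigma$ has
size $C$.

Finally, the circumcircles of $t$ and $t'$ either coincide or meet only at $p$
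and $q$. Since $o'$ is not inside the first, neither is any point of the arc
$po'q$ of the second. Comparing tangents at $p$ and at $q$ and averaging gives
$\beta_{e,t}+\beta_{e,t'}\le\pi$. This says that
$\psi^e(h)\ge\sigma_{e,t}+\sigma_{e,t'}$. \qed

We will deform $h$ and the vertices until $\psi(h)$ has become $\psi(g)$.
Choose a smooth family $h_y$ of metrics of curvature $\kappa$, with $h_0=h$,
such that $y$ is a local coordinate on Teichm\"uller space \cite{EE}. For the
sphere there is no $y$, and for the torus we keep the area fixed. We keep $|y|$
small. A {\it variation} of an $h_y$-geodesic triangulation consists of a
vector $\dot y$ and a velocity $\xi_p$ for each vertex. A dot denotes the
resulting derivative.

Extend the $\xi_p$ to a Lipschitz vector field $\xi$ on $M$ as follows. If
$\kappa=0$, interpolate affinely. Otherwise lift $t$ to the sphere or the
hyperboloid in $\mathbb R^3$, take the linear map sending each vertex $p$ to
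$\xi_p$, and use its tangential part on $t$. Applied to the vertex values of a
smooth field $F$, this operation $I$ satisfies
\begin{equation}\label{intrinsic}
|F-IF|+|\nabla(F-IF)|\le Cr_t\|F\|_{C^2}\quad\mbox{on }t.
\end{equation}
To see this, extend $F$ to be homogeneous of degree one. Then apply lemma
\ref{interp} to the flat triangle in $\mathbb R^3$ with the same vertices,
which is nearly tangent to the surface. We call the variation {\it normalized}
if $\xi$ is $L^2$-orthogonal to the holomorphic vector fields.

\begin{prop}[The Linear Estimate]\label{linear}
Given $K_1$ there are $\ep_1>0$ and $C$ such that the following holds. Take a
$K_1$-nearly Delaunay $h_y$-geodesic triangulation with circumradii at most
$\ep/2$, where $\ep\le\ep_1$. If a normalized variation has $\dot\psi=Ds$, with
$s$ of size $K\ge0$, then
\[ |\dot y|\le CK\sum_tA_tr_t^2,\qquad |\xi_p|\le CK\ep^2, \]
\[ \left|\left(\log(|e|/r_t)\right)^{\textstyle\cdot}\right|\le CK\ep^2,\qquad
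\left|\left(\log|e|\right)^{\textstyle\cdot}\right|\le CK\ep^2\log(1/\ep). \]
\end{prop}

This is proved in the next two sections.

\medskip
\noindent{\bf Proof of Theorem \ref{main}:}
Take $\sigma$ and $s$ from lemma \ref{compare}. We look for a path of
configurations, starting at $y=0$ with the given vertices, along which
\[ \psi=\psi(h)+\tau Ds,\qquad 0\le\tau\le1. \]
Suppose that at time $\tau$ all edge lengths and circumradii are within a
factor $2$ of their initial values. The correction $\sigma-\tau\,\delta s$
shows that the triangulation is $C$-nearly Delaunay. So proposition
\ref{linear} applies, with $C\ep$ in place of $\ep$.

Let there be $V$ vertices and $E$ edges. The dimension of Teichm\"uller space,
minus that of the space of holomorphic vector fields, is $-3\chi(M)$. So the
normalized variations form a space of dimension at least $2V-3\chi(M)=E-V$. The
map to $\dot\psi$ is injective on this space, by the case $K=0$. It takes
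values in the space of edge functions whose sum at every vertex is zero. That
space has dimension $E-V$, because the graph is connected and contains a
triangle. So the map is an isomorphism, here and at nearby configurations.

Thus $\dot\psi=Ds$ determines a continuous vector field on configurations, and
we follow it. By proposition \ref{linear}, the bounds (1)--(3) hold for as long
as the path exists and $\tau\le1$. They keep $y$ small, and they keep lengths
and circumradii within a factor $3/2$ of their initial values. The path
therefore stays in a compact set of nondegenerate configurations, and it
reaches $\tau=1$. Take $h'=h_{y(1)}$. \qed

\noindent{\bf Proof of Corollary \ref{random}:}
Almost surely no four points lie on a small circle. The probability that some
ball of radius $\ep$ is empty is at most $C\ep^{-2}e^{-c\lambda\ep^2}$. The
first claim follows on taking $\ep^2=C_j\lambda^{-1}\log\lambda$.

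Suppose the triangle containing a given point $x$ has $g$-circumradius greater
than $a$. Then one of a bounded number of fixed balls of radius $a/2$ near $x$
is empty. This has probability at most $Ce^{-c\lambda a^2}$. Integrating in $a$
and $x$, the expected value of $\sum A_tr_t^2$ is $O(\lambda^{-1})$. \qed

\begin{remark}
Following a path from an approximate solution is also the plan of \cite{WZ}.
Emptiness of the disks was used only at the end of lemma \ref{compare}. It may
be replaced by Leibon's condition that all $\psi^e(g)$ be positive, since then
$\sigma=\delta s$ serves as the correction.
\end{remark}

\section{Control in the Mean}\label{sec:4}

Fix a variation as in proposition \ref{linear}. The {\it standard chart} at
$x\in M$ is a coordinate $z=z_y$, vanishing at $x$, in which
$h_y=(1+\kappa|z|^2/4)^{-2}|dz|^2$. We choose these charts on balls of a fixed
small size, smoothly in $y$ and with uniform bounds. The {\it tilted charts} at
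$x$ are $z/(1-bz)$, for $b=1$ and $b=i$. From now on a chart means one of
these.

Let $L\ge100$ be a constant, and put
\[ \rho=L\ep,\qquad B_j=\{|z|<j\rho\}. \]
We take $\ep$ small in terms of $L$, so that the straight triangles in
$B_{100}$ have circumradii at most $\ep$. Until $L$ is chosen, constants do not
depend on it.

In a chart, the vertex $z_p$ has velocity $\zeta_p=\xi_p+\Xi(p)$. Here
$\Xi=\partial_yz_y\cdot\dot y$ is smooth, and it is $O(|\dot y|)$ together with
its derivatives. The Beltrami differential $\nu=\bar\partial\Xi$ of $\dot y$
does not depend on the chart.

Let $Z_t$ be the complex polynomial of degree at most two which equals
$\zeta_p$ at the vertices of $t$. Let $\|Z_t\|$ be the maximum of
$|Z_t|+|Z_t'|+|Z_t''|$ on the circumdisk. Such polynomials are exactly the
M\"obius vector fields. So under a change of chart $Z_t$ transforms as a vector
field, up to a term $O(|\dot y|)$. In particular $\|Z_t\|+|\dot y|$ changes by
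a bounded factor.

For an edge $e=pq$ with midpoint $z_e$, put
\[ w_e=\frac{\zeta_q-\zeta_p}{z_q-z_p}=Z_t'(z_e)=u_e+i\vartheta_e. \]
Thus $u_e$ is the derivative of $\log|e|$, and $\vartheta_e$ is the rate at
which $e$ turns. Let $u_t$ be the derivative of $\log r_t$. Then
\begin{equation}\label{basic}
\dot\alpha_{e,t}=\delta\vartheta_{e,t}=\tfrac12\im\left(Z_t''\,(z_q-z_p)\right),
\qquad u_e=u_t+\dot\alpha_{e,t}\cot\alpha_{e,t}.
\end{equation}

\begin{lemma}\label{rot}
In each chart there is a continuous function $v$, affine on the straight
triangles, with $\vartheta_e-s_e=(v_p+v_q)/2$. On $t$ we have
$\im Z_t'=v+S_t$, where $|S_t|\le CKr_t^2$ and $|\nabla S_t|\le CKr_t$. Every
compactly supported continuous piecewise affine function $F$ satisfies
\begin{equation}\label{weak}
\sum_t\int_t\nabla(v+S_t)\cdot\nabla F=0.
\end{equation}
\end{lemma}

\pf Let $S_t$ be the affine function equal to $s_e$ at the three midpoints. Its
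bounds follow from lemma \ref{interp}. Put $v=\im Z_t'-S_t$ on $t$. The two
values of $v$ at an end of $e$, computed from $t$ and from $t'$, differ by
$\pm D(\vartheta-s)_e$. This is zero because $D\vartheta=\dot\psi=Ds$.

By the Cauchy--Riemann equations and Stokes' theorem, the integral over $t$ in
(\ref{weak}) is
\[ \oint_{\partial t}\re Z_t'\,dF=\sum_{e=pq\subset t}u_e(F_q-F_p). \]
These terms cancel in pairs. \qed

\begin{lemma}[The Mean Estimate]\label{mean}
If $L$ is large enough, then:
\begin{enumerate}
\item[(a)] $\|\nabla v\|_{L^2(B_{10})}\le C\rho K\ep$ in every chart;
\item[(b)] in every standard chart, the root mean squares over $B_{10}$ of
$\sup_t|Z_t|$ and $\sup_t|Z_t'|$ are at most $CK\ep^2$ and
$CK\ep^2\log(1/\ep)$ respectively;
\item[(c)] $|\dot y|\le CK\sum_tA_tr_t^2$.
\end{enumerate}
\end{lemma}

\pf Let $\E$ be the least number such that $|\dot y|\le\E$ and
\[ \sum_{t\subset B_4}A_t\|Z_t\|^2\le\rho^2\E^2 \]
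in every standard chart. By covering, the same sum over $B_{100}$ in any chart
is at most $C\rho^2\E^2$. We will show that $\E\le CK\ep$.

On a geodesic triangle we have $\xi=I(Z_t-\Xi)$. So (\ref{intrinsic}) gives
\begin{equation}\label{close}
|\xi+\Xi-Z_t|+|\nabla(\xi+\Xi-Z_t)|\le Cr_t(\|Z_t\|+|\dot y|).
\end{equation}
Since $\bar\partial Z_t=0$, the right side also bounds the Beltrami
differential $\mu=\bar\partial\xi+\nu$. Hence $\mu$ has root mean square at
most $C\ep\E$ on every ball of radius $\rho$.

The linear map $(\dot y,\xi)\mapsto\mu$ is onto, and its kernel consists of the
holomorphic vector fields. We use the standard estimates for its normalized
inverse, which are uniform in $y$:
\begin{equation}\label{ell}
|\dot y|\le C\|\mu\|_{L^1},\qquad \|\xi\|_{W^{1,2}}\le C\|\mu\|_{L^2},
\end{equation}
and $\xi$ is the integral of $\mu$ against a kernel whose $j$-th derivatives
are $O(\mathrm{dist}^{-1-j})$. In particular $|\dot y|\le C\ep\E$.

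In a standard chart, split $\mu$ into its parts inside and outside $B_{20}$,
and split $\xi=\xi_1+\xi_2$ accordingly. Then
$\|\xi_1\|_{W^{1,2}}\le C\rho\ep\E$. Summing over dyadic annuli, on $B_{11}$ we
have
\[ |\xi_2|\le C\ep\E,\qquad |\nabla\xi_2|\le C\ep\E\log(1/\ep),\qquad
|\nabla^2\xi_2|\le C\ep\E/\rho. \]
Put $b_0=\partial\xi_2(0)$. On a circumdisk, $Z_t$ and $Z_t'$ vary by at most
$C\ep\|Z_t\|$. So (\ref{close}) gives
\begin{equation}\label{bmo}
|b_0|\le C\ep\E\log(1/\ep),\qquad
\sum_{t\subset B_{11}}A_t\sup_t\left(|Z_t|^2+|Z_t'-b_0|^2\right)\le C\rho^2(\ep\E)^2,
\end{equation}
where we have used these bounds on $B_{12}$, as we may.

Next we estimate $Z_t''$ by Caccioppoli's argument. Let $f=v-\im b_0$ and
$\E'=\E+K\ep$. Let $\chi\ge0$ be a cutoff equal to $1$ on $B_5$ and supported
in $B_8$, with $|\nabla^j\chi|\le C\rho^{-j}$. By lemma \ref{interp}, on each
triangle
\begin{equation}\label{super}
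\nabla I(\chi f)=\chi\nabla f+O\left(\rho^{-1}\sup\nolimits_t|f|+L^{-1}|\nabla f|\right).
\end{equation}
We have $\|\nabla f\|_{L^2(B_{10})}\le C\rho\E'$. By (\ref{bmo}), the error
term in (\ref{super}) has $L^2$ norm at most $C\rho\E'/L$. Taking $F=I(\chi f)$
in (\ref{weak}), we get
\[ \int_{B_5}|\nabla v|^2\le C\rho^2\E'(\E'/L+K\ep). \]
Now $|Z_t''|\le|\nabla v|+CK\ep$, while (\ref{bmo}) controls $Z_t$ and $Z_t'$.
Taking the supremum over the charts,
\[ \E^2\le C\left(L^{-1}+\ep^2\log^2(1/\ep)\right)\E^2+CK\ep(\E+K\ep). \]
For large $L$ this gives $\E\le CK\ep$. Statements (a) and (b) follow.

For (c), repeat the argument globally. Put
\[ \E_2^2=|\dot y|^2+\sum_tA_t\|Z_t\|^2,\qquad R^2=\sum_tA_tr_t^2, \]
using a fixed finite atlas of standard charts. By (\ref{close}) and
(\ref{ell}), $|\dot y|$ and the $L^2$ norms of $Z_t$ and $Z_t'$ are at most
$C\ep\E_2$. The $L^2$ norm of $\nabla S_t$ is at most $CKR$. Testing
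(\ref{weak}) with $I(\chi v)$, for fixed cutoffs $\chi$, gives
$\E_2^2\le C(\E_2+KR)(\ep\E_2+KR)$. Hence $\E_2\le CKR$, and
$|\dot y|\le C\|\mu\|_{L^1}\le CR\,\E_2\le CKR^2$. \qed

We now fix $L$ and allow constants to depend on it.

\begin{remark}
It is well known that angle preserving variations of a disk pattern correspond
to conjugate discrete harmonic functions $u$ and $v$; see \cite{LP,La}. Lemma
\ref{rot} is the inhomogeneous form of this fact. The Delaunay condition has
played no role in this section.
\end{remark}

\section{Control Triangle by Triangle}\label{sec:5}

A mean estimate says nothing about triangles of tiny area, and the vertices may
cluster on any number of scales. Here the Delaunay condition is needed. The
idea is to push a circle through the triangulation and to follow the arc on its
front which is being stretched fastest.

Fix a chart. With $\sigma$ the correction from the nearly Delaunay condition,
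put
\[ \beta=\alpha+\sigma,\qquad \omega=\dot\alpha-\delta s. \]
Then $\omega_{e,t}=(v_q-v_p)/2$, and
\[ \sum_{e\subset t}\beta_{e,t}=\pi,\quad \beta_{e,t}+\beta_{e,t'}\le\pi,\quad
\sum_{e\subset t}\omega_{e,t}=0,\quad \omega_{e,t'}=-\omega_{e,t}. \]
Let $m$ be the largest value of $|\omega_{e,t}|/\sin\alpha_{e,t}$ on the
triangles meeting $B_{10}$. Let $k$ be any number greater than $K+m$. All
triangles below meet $B_{10}$.

For a side $e$ of $t$, with outer unit normal $n_e$, define
\[ \gamma_e=u_e-u_t-\omega_{e,t}\cot\beta_{e,t},\quad
c_e=z_e-\tfrac12|e|\cot\beta_{e,t}\;n_e,\quad r_e=\frac{|e|}{2\sin\beta_{e,t}}. \]
The circle with center $c_e$ and radius $r_e$ passes through the ends of $e$.
It would be the circumcircle if $\sigma$ were zero.

\begin{lemma}\label{one}
Let $e,e',f$ be the sides of $t$, in any order.
\begin{enumerate}
\item[(i)] $\sin\beta_{e,t}=(1+O(\ep^2))\sin\alpha_{e,t}$. Every affine $F$
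satisfies
\[ \sum_{e=pq\subset t}\cot\beta_{e,t}\,(F_q-F_p)^2=(2+O(\ep^2))\int_t|\nabla F|^2. \]
\item[(ii)] $|\gamma_e|\le Ck\ep^2$ and $|\gamma_e-\gamma_{e'}|\le Ck\,r_t|f|$.
\item[(iii)] $|c_e-c_{e'}|+|r_e-r_{e'}|\le Cr_t^2|f|$.
\end{enumerate}
\end{lemma}

\pf Drop the index $t$. Since $|\sigma_e|\le Crd\sin\alpha_e$, the triangles
with angles $\alpha+\tau\sigma$, $0\le\tau\le1$, and circumradius $r$ all have
the same sides up to factors $1+O(\ep^2)$. Let $Z$ be the quadratic polynomial
describing the velocity of this family. By (\ref{basic}) and lemma
\ref{interp}, $|Z''|\le Cr$, and so $|\bar\partial IZ|\le Cr^2$. The triangle
with angles $\beta$ is therefore a $(1+O(\ep^2))$-quasiconformal affine image
of $t$. Now (i) follows from the cotangent formula for the Dirichlet integral.

Call a triple $(x_e)$ {\it odd of size $a$} if $|x_e|\le Ca$ and
$|x_e+x_{e'}|\le Ca|f|/d$ for every labelling of the sides. Call it {\it even}
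if this holds with $x_e-x_{e'}$ instead. The second inequality follows from the
first unless $|f|<d/2$, in which case $|e|,|e'|\ge d/2$. The product of two odd
triples is even, and the sizes multiply.

The triple $\cos\alpha_e$ is odd of size $1$, because
$|\cos\alpha_e+\cos\alpha_{e'}|\le\alpha_f$. Suppose $\sum x_e=0$ and
$|x_e|\le a\sin\alpha_e$. Then $\hat x_e=x_e/\sin\alpha_e$ is odd of size $a$,
because $\sum\hat x_e|e|=0$ and $||e|-|e'||\le|f|$. Consequently
$\delta s\cot\alpha$ is even of size $Krd$, and
\[ x\,(\cot\alpha-\cot\beta)=\int_0^1
\frac{x}{\sin(\alpha+\tau\sigma)}\cdot\frac{\sigma}{\sin(\alpha+\tau\sigma)}\,d\tau \]
is even of size $ard$.

By (\ref{basic}), $\gamma=\delta s\cot\alpha+\omega(\cot\alpha-\cot\beta)$,
which gives (ii). The choice $x_e=\frac12|e|n_e$, $a=r$, gives the bound on
$c_e-c_{e'}$. The bound on $r_e-r_{e'}$ follows, since both circles pass
through the common vertex of $e$ and $e'$. \qed

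\begin{defn}
A {\it walk} is a sequence of triangles, each sharing an edge with the next,
which never leaves a triangle through the edge by which it entered. The
remaining side of such a triangle is {\it dropped}.
\end{defn}

When a walk crosses $e$ from $t$ to $t'$, let a parameter $\theta$ increase
from $\beta_{e,t}$ to $\pi-\beta_{e,t'}$. This is where we use that the
triangulation is nearly Delaunay. Let $a=|e|/2$, let $n$ be the unit normal
pointing into $t'$, and let $\omega=\omega_{e,t}$. Put
\[ c=z_e-a\cot\theta\;n,\qquad r=a/\sin\theta,\qquad U=u_e-\omega\cot\theta. \]
The circle $(c,r)$ passes through the ends of $e$, and its front arc subtends
the angle $2\theta$. We have $r\le2\ep$. The {\it length} $\ell$ of a walk is
the sum over its crossings of $\int a\csc^2\theta\,d\theta$, the distance
travelled by $c$. Each crossing contributes at most $4\ep$.

At either end of a crossing, $(c,r,U)=(c_e,r_e,u_t+\gamma_e)$ for the triangle
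$t$ at that end. Suppose the walk passes through $t$ and drops $f$. Then
$\theta$ falls by $\beta_{f,t}$. By lemma \ref{one}, $U$ jumps by at most
$Ck\,r_t|f|$, while $c$ and $r$ jump by at most $Cr_t^2|f|$.

\begin{lemma}[The Dropped Edge Lemma]\label{drop}
For a finite walk, let $J$ be the sum over its crossings of
$\int r^2\,d\theta/\theta$. Then $J\le2\ep\ell$, and
\[ \sum_{\rm dropped}r_t|f|\le C(\ep^2+J). \]
The walk stays within $2\ell+10\ep$ of its starting triangle.
\end{lemma}

\pf The first claim holds because
$r^2d\theta/\theta=r(\sin\theta/\theta)\,d\ell$. The quantity
$\Pi=r^2(\theta-\pi)$ is $O(\ep^2)$. During a crossing
\[ d\Pi=r^2\left(1+2(\pi-\theta)\cot\theta\right)d\theta\le Cr^2\,d\theta/\theta. \]
In a triangle, $\Pi$ falls by at least
$\frac12r_t^2\beta_{f,t}-Cr_t^3|f|\ge r_t|f|/10$. This gives the second claim.
It follows that the jumps of $c$ total at most $\ep+\ell$, which gives the
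third. \qed

\begin{lemma}[The Arc Maximum Principle]\label{arc}
Let $Q=[-4\rho,4\rho]^2$, and let $t_0$ meet $B_2$. There is a walk from $t_0$
to a triangle meeting $\partial Q$, along which $u_t\ge u_{t_0}-Ck\ep^2$. There
is another along which $u_t\le u_{t_0}+Ck\ep^2$.
\end{lemma}

\pf Changing the sign of the variation exchanges the two claims, so we prove
the first. Let $\Lambda=C_0k$, with $C_0$ a large constant. During a crossing
put
\[ \hat U=U+\Lambda\left(|c|^2-\tfrac12r^2\right),\qquad
W=\omega+\Lambda\left(2a\,z_e\cdot n-a^2\cot\theta\right). \]
Differentiating,
\[ d\hat U=W\csc^2\theta\,d\theta,\qquad dW=\Lambda r^2\,d\theta. \]
The value of $W$ on entering a triangle through $e$ is minus its value on
leaving through $e$. The three values of $W$ on leaving $t$ add up to
\[ \Lambda\Big(2A_t-\tfrac14\sum_{e\subset t}|e|^2\cot\beta_{e,t}\Big). \]
By lemma \ref{one}(i), applied to the two coordinate functions, this is
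$\Lambda A_t(1+O(\ep^2))$, which is positive.

So we can leave $t_0$ with $W\ge0$. On entering any later triangle, the two
possible exits satisfy $W_1+W_2\ge W$ and $\theta_1+\theta_2=\theta$. We may
therefore choose an exit at which the density $x=W/\theta$ does not decrease.
This defines the walk, which we stop when it meets $\partial Q$. Throughout it
$W\ge0$, and during crossings
\[ dx=(\Lambda r^2-x)\,d\theta/\theta,\qquad d\hat U\ge x\,d\theta/\theta. \]

Let $\hat x$ solve the same differential equation as $x$, starting from $0$ and
making no jumps in the triangles. Then $0\le\hat x\le x$, and
$\hat x\le4\Lambda\ep^2$. Hence
\[ d\hat U\ge\hat x\,d\theta/\theta=\Lambda r^2\,d\theta/\theta-d\hat x. \]
On any initial part of the walk, the crossings therefore increase $\hat U$ by
at least $\Lambda J-4\Lambda\ep^2$. The jump of $\hat U$ in a triangle is at
most $C(k+\Lambda\ep^2)r_t|f|$. By lemma \ref{drop}, if $C_0$ is large and
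$\ep$ is small, the net increase of $\hat U$ is at least
\[ \tfrac12\Lambda J-C\Lambda\ep^2. \]
At the ends of crossings $\hat U=u_t+O(k\ep^2)$, so the stated inequality
holds.

If the walk never stopped, then $\sum r_t|f|$ would tend to infinity. So would
$J$, and hence so would $\hat U$. This is impossible, as there are finitely
many triangles. \qed

\begin{lemma}[The Oscillation Lemma]\label{osc}
Over the triangles meeting $B_1$ and their sides,
\[ \osc u_e+\max\frac{|\dot\alpha_{e,t}|}{\sin\alpha_{e,t}}\le C\Delta,
\qquad\mbox{where }\ \Delta=\|\nabla v\|_{L^2(B_{10})}+k\ep^2. \]
\end{lemma}

\pf We first bound the oscillation of $u_t$. Put
$\eta_e=\cot\beta_{e,t}+\cot\beta_{e,t'}$, which is nonnegative. Let $F$ be
continuous and piecewise affine, with mean zero on $B_{10}$. Let $\chi$ be a
cutoff equal to $1$ on $B_7$ and supported in $B_8$. Use $\eta_e\ge0$, then
lemma \ref{one}(i), then (\ref{super}) and Poincar\'e's inequality, to get
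\[ \sum_{e=pq\subset B_7}\eta_e(F_q-F_p)^2\le C\int|\nabla I(\chi F)|^2
\le C\int_{B_{10}}|\nabla F|^2. \]
Here we also used $A_t\sup_tF^2\le C\int_tF^2$, which holds for affine $F$ on
any triangle. Applying this to $v$ minus its mean, and to the coordinates,
\begin{equation}\label{sums}
\sum_{e\subset B_7}\eta_e\omega_{e,t}^2\le C\Delta^2,\qquad
\sum_{e\subset B_7}\eta_e|e|^2\le C\rho^2.
\end{equation}

The triangles met by a horizontal chord of $Q$ which avoids the vertices form a
walk. By lemma \ref{drop}, the oscillation of $u_t$ along this walk is at most
\[ \sum\eta_e|\omega_{e,t}|+Ck\Big(\ep^2+\ep\sum\eta_e|e|\Big), \]
with the sums taken over the edges crossed. An edge $e$ is crossed for a set of
heights of measure at most $|e|$. By (\ref{sums}) and the Cauchy--Schwarz
inequality, the average of this bound over all heights is at most $C\Delta$.
So, outside a set of heights of measure $\rho$, the oscillation along the chord
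is at most $C\Delta$. Call these chords good, and define good vertical chords
in the same way.

Every good horizontal chord crosses every good vertical one. So there is a
number $u^*$ with $|u_t-u^*|\le C\Delta$ along all good chords. Each walk in
lemma \ref{arc} has horizontal or vertical extent at least $2\rho$ inside $Q$,
and so it meets a good chord. Therefore
\begin{equation}\label{oscu}
|u_t-u^*|\le C\Delta\quad\mbox{for all $t$ meeting }B_2.
\end{equation}

Now let $t$ meet $B_1$, and put $x_0=\omega_{e,t}/\beta_{e,t}$. Changing the
sign of the variation if necessary, assume $x_0>0$. Start a walk through $e$,
and choose the exits as in lemma \ref{arc} but with $\Lambda=0$. Thus the
density $x=\omega/\theta$ never decreases in a triangle. Stop at the first
triangle where $\ell\ge2\ep$. By lemma \ref{drop} this does happen, and the
walk stays in $B_2$, since $\ell\le6\ep$ and $L\ge100$. During crossings
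\[ dU\ge x\,d\theta/\theta=-dx,\qquad
dU=\omega\,d\ell/a\ge x\,d\ell/2\ep. \]
Let $G$ be the total increase of $U$ during crossings. The first inequality
gives $x\ge x_0-G$ throughout, and the second then gives $G\ge x_0-G$. On the
other hand $G\le C\Delta$, by (\ref{oscu}) and lemma \ref{drop}. Hence
$|\omega_{e,t}|\le C\Delta\beta_{e,t}$.

Adding this bound for the other two sides gives
$|\omega_{e,t}|\le C\Delta(\pi-\beta_{e,t})$ as well. So
$|\omega_{e,t}|\le C\Delta\sin\alpha_{e,t}$. The same bound follows for
$\dot\alpha=\omega+\delta s$. Finally (\ref{basic}) and (\ref{oscu}) bound the
oscillation of $u_e$. \qed

The number $k$ still involves the unknown $m$, and we have not yet located the
vertices. Both matters are settled by comparing charts.

\medskip
\noindent{\bf Proof of Proposition \ref{linear}:}
Let $\N$ be the supremum of
\[ |\zeta_p|+r_t|w_e|+|\dot\alpha_{e,t}|/\sin\alpha_{e,t} \]
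over all standard charts, all $t\subset B_{1/2}$, and all vertices and sides of
$t$. It is finite.

A M\"obius map $\Phi$ satisfies
$(\Phi(z_q)-\Phi(z_p))^2=\Phi'(z_p)\Phi'(z_q)(z_q-z_p)^2$. So a change of chart
has the effect
\begin{equation}\label{change}
w_e\mapsto w_e+\tfrac12(f_p+f_q),\qquad
\dot\alpha_{e,t}\mapsto\dot\alpha_{e,t}+\tfrac12\im(f_q-f_p),
\end{equation}
where $f_p$ is the derivative of $\log\Phi'(z_p)$ along the variation. We have
$|f_q-f_p|\le C|e|(|w_e|+|\zeta_p|+|\dot y|)$. Therefore $m\le C(\N+K\ep^2)$ in
every chart. By lemma \ref{mean}(a), lemma \ref{osc} holds in every chart with
$\Delta$ replaced by
\[ \Delta_1=(K+\N)\ep^2. \]

Compare a standard chart with its two tilted charts, on the triangles in
$B_{1/2}$. Here
\[ f_p=2b\,\zeta_p/(1-bz_p),\qquad b=1,\ i. \]
By (\ref{change}), $\re(f_p+f_q)$ has oscillation at most $C\Delta_1$ over the
edges. The three edge sums of a triangle determine its three vertex values. So
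$\re f_p$ has oscillation at most $C\Delta_1$ over the vertices. By lemma
\ref{mean}(b), some vertex has $|\zeta_p|\le CK\ep^2$. Hence
$|\re f_p|\le C\Delta_1$ at all the vertices. Using both values of $b$, we get
$|\zeta_p|\le C\Delta_1$.

Again by (\ref{change}), $|\im(f_q-f_p)|\le C\Delta_1|e|/r_t$. On the other
hand
\[ f_q-f_p=\frac{2b\,(z_q-z_p)\,w_e}{1-bz_q}+O(|e|\,|\zeta_p|). \]
Using both values of $b$ once more, $r_t|w_e|\le C\Delta_1$.

Altogether $\N\le C(K+\N)\ep^2$, and so $\N\le CK\ep^2$. With lemma
\ref{mean}(c), this gives the bounds on $\dot y$ and $\xi_p$. By (\ref{basic}),
$|u_e-u_t|\le CK\ep^2$. By lemma \ref{mean}(b), some edge in $B_{1/2}$ has
$|u_e|\le CK\ep^2\log(1/\ep)$. By lemma \ref{osc}, they all do.

It remains to pass from the standard chart back to the surface. The
$h_y$-length of $e$ is its Euclidean length times a fixed smooth positive
function of $(z_p,z_q)$. The $h_y$-circumradius of $t$ is the Euclidean one
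times a fixed smooth positive function of the Euclidean radius $r_t$ and center
$z_e-\frac12|e|\cot\alpha_{e,t}\,n_e$. All these arguments have derivatives
$O(\N)$. So the logarithmic derivatives on the surface differ from $u_e$ and
$u_t$ by $O(K\ep^2)$. \qed

\begin{remark}
Maximum principles for ratios of radii, and the use of M\"obius transformations
to get more out of them, are standard in disk packing; see for instance
\cite{He}. When $s=\sigma=0$, the quantity $U+\omega/\theta$ is the logarithmic
derivative of the length of the front arc. Following arcs instead of radii is
what frees the estimate from the shapes of the triangles.
\end{remark}

\section{Sharpness}\label{sec:6}

\noindent{\bf Proof of Theorem \ref{sharp}:}
Let $M=\mathbb C/(\mathbb Z+i\sqrt3\,\mathbb Z)$ and $h=|dz|^2$. Let
$g=e^{2\phi}h$ with $\phi=\cos(2\pi\re z)$. The function
$P=\phi_{zz}-\phi_z^2$ is real, with $P(0)\ne0$ and $\int_MP<0$.

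In coordinates $(X,Y)$ along and across an edge, centered at its midpoint, the
geodesic equation is $Y''=(1+Y'^2)(\phi_Y-Y'\phi_X)$. Along the geodesic edge
it gives $Y''=\phi_Y+X(\phi_{XY}-\phi_X\phi_Y)+O(|e|^2)$, with the derivatives
of $\phi$ taken at the midpoint. Averaging the slopes at the two ends,
\begin{equation}\label{sform}
s_e=\tfrac1{12}|e|^2(\phi_{XY}-\phi_X\phi_Y)+O(|e|^3)
=-\tfrac16|e|^2P\,\im(\tau_e^2)+O(|e|^3),
\end{equation}
where $\tau_e$ is the unit direction of $e$.

Let $S$ be the triangle with vertices $0$, $1/N$ and $e^{i\pi/3}/N$. Fix $N$ so
large that $\int_MP\ne\frac34\int_SP$. Start from the equilateral triangulation
of side $\ell=1/(jN)$, where $j\to\infty$. Divide each triangle inside $S$ into
four. Bisect each outer triangle having a side on $\partial S$, from the
opposite vertex. Only finitely many local patterns occur, and all Euclidean
informal angles are at least $\pi/6$. So for large $j$ we obtain an $\ep$-fine
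Delaunay triangulation of $g$, with $\ep$ comparable to $\ell$ and all
$\psi^e(g)>0$.

Use $h_y=|dz_y|^2$, with $z_y=(z+y\bar z)/\sqrt{1-|y|^2}$. Let $z+\zeta(z)$ be
the piecewise affine map of the plane taking $T$ to $T'$, the latter drawn in
the coordinate $z_y$. All triangles have bounded shape and area comparable to
$\ell^2$. So lemma \ref{mean}(b), integrated along the path, gives
$|\nabla\zeta|\le C\ell^2\log(1/\ell)$.

Put $\mu=\bar\partial\zeta$ and $w_e=\partial\zeta+\mu\bar\tau_e^2$. The edge
$e$ is turned through $\arg(1+w_e)$, and $\psi$ changes by exactly $Ds$. As in
lemma \ref{rot},
\[ \im w_e=s_e+\tfrac12(v_p+v_q)+O(\ell^3),\qquad |v_p|\le C\ell^2\log(1/\ell). \]
On an equilateral triangle of side $\ell_t$, multiply by $\tau_e^2$ and add
over the sides. Since $\sum\tau_e^2=\sum\tau_e^4=0$, (\ref{sform}) gives
\begin{equation}\label{mu}
\mu=\tfrac16\ell_t^2P-\tfrac i3\sum_{p\in t}v_p\tau_p^2+O(\ell^3),
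\end{equation}
where $\tau_p$ is the direction of the side opposite $p$.

At a vertex surrounded by six equilateral triangles, the six numbers $\tau_p^2$
add up to zero. The other vertices, and the bisected triangles, lie within
$O(\ell)$ of $\partial S$. Let $\Theta$ be $1/4$ on $S$ and $1$ elsewhere.
Integrating (\ref{mu}) over $M$, we find
\[ \int_M\mu=\tfrac16\ell^2\int_M\Theta P+o(\ell^2). \]
Since $z+\zeta-z_y$ is periodic, the mean of $\mu$ is $y/\sqrt{1-|y|^2}$. So
$|y|\ge c\ell^2$, which is the claim about Teichm\"uller distance. It also
follows that $|\mu|\ge c\ell^2$ on some triangle. As the shapes are bounded,
this is the claim about (2).

Next integrate (\ref{mu}) against $z^{-2}$ over the annulus
$\Omega=\{\sqrt\ell<|z|<1/(2N)\}$. At the regular vertices, the cancellation
above leaves an error of at most
$C\ell\max|v|\int_\Omega|z|^{-3}=O(\ell^{5/2}\log(1/\ell))$. The triangles
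within $O(\ell)$ of $\partial S$ or $\partial\Omega$ contribute the same order.
Hence
\[ \int_\Omega\frac{\mu}{z^2}
=\frac{\ell^2}6\int_\Omega\frac{\Theta P}{z^2}+o(\ell^2)
=-\frac{\ell^2P(0)}{16}\,\log(1/\ell)\int_0^{\pi/3}e^{-2i\theta}d\theta+O(\ell^2). \]
The last integral has real part $\sqrt3/4$.

By Green's theorem, $\pi^{-1}\int_\Omega\mu/z^2$ is the difference between the
means of $\partial\zeta$ over the two disks bounded by the circles of
$\partial\Omega$. So $|\re\partial\zeta|\ge c\ell^2\log(1/\ell)$ on some
triangle. On a triangle of bounded shape, $|\re\partial\zeta|$ is at most
$C\max_e|\re w_e|$. Also $\re w_e=\log(|e|'/|e|)+O(\ell^3)$. This is the claim
about (3). \qed

\section{Questions}\label{sec:7}

\begin{question}
Part (2) of theorem \ref{main} controls the sine of every angle. It follows
that the simplicial map from $T$ to $T'$ is $(1+O(\ep^2))$-quasiconformal on
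the triangles whose largest angle stays away from $\pi$. We have not shown this
on the very flat triangles. Does it hold there as well?
\end{question}

\begin{question}
Formula (\ref{mu}) identifies the leading error for equilateral meshes. For a
Poisson process, does $\lambda$ times the displacement in Teichm\"uller space
converge to a deterministic tangent vector, and if so, to which one?
\end{question}

\begin{question}
The linearization of vertex scaling is governed by the same pair of conjugate
functions, with their roles exchanged. Can the conditions on angles in
\cite{WZ,LWZ} be removed by similar methods?
\end{question}

\end{document}
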